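\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}

\title[Products of Linear Forms and Pairs of Matroids]{Products of Linear Forms and the Tutte Polynomial of a Pair of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Delta$ be a sequence of linear forms with matroid $M$, over a field of any characteristic, and let $N$ be any matroid on the same ground set. We study the span of the products of the forms over the independent sets of $N$. The main theorem computes a doubly indexed Hilbert series of this space, by a positive formula that extends the activity expansion of the Tutte polynomial to two matroids. For $N$ free it is Berget's theorem, which produces $T(M;1+x,y)$. For $N$ dual to $M$ it produces $T(M;x,y)$ itself. Formulas for matroid perspectives, non-realizable matroids and subspace arrangements follow.
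\end{abstract}
\maketitle

\section{Introduction and Statement of the Theorem}
Let $V$ be an $\ell$-dimensional vector space over a field $K$, and let $\Delta=(\alpha_1,\dots,\alpha_n)$ be linear forms that span $V^*$. Zero forms and parallel forms are permitted. Write $M$ for the matroid of $\Delta$ on $E=\{1,\dots,n\}$, and $\alpha_S=\prod_{i\in S}\alpha_i\in\Sym(V^*)$ for $S\subset E$. Berget \cite[Theorem~1.1]{berget} proved that the Tutte polynomial of $M$ is
\begin{equation}\label{eq:berget}
T(M;x,y)=\sum_{j,k}(x-1)^{\ell-j}y^{k-j}\dim P(\Delta)_{j,k},
\end{equation}
where $P(\Delta)_{j,k}$ is the span of the $\alpha_S$ for which $E-S$ has rank $j$ and size $k$.

We show that this is one case of a theorem about two matroids. Let $N$ be an arbitrary matroid on $E$, realizable or not, and put
\[
P=P(\Delta,N)=\operatorname{span}\{\alpha_S: S\text{ is independent in }N\}.
\]
This space is graded by degree. To define a second index, fix a flag $0=V_0\subset V_1\subset\dots\subset V_\ell=V$ which is \textit{general}: any $j$ independent forms of $\Delta$ restrict to a basis of $V_j^*$. Such flags exist when $K$ is infinite, and a finite field may first be extended. Set $F^{\ell+1}=0$ and
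\[
F^j=\{f\in P:\text{for all }\xi\in V^*,\ \xi f\text{ agrees on }V_j\text{ with an element of }P\}.
\]
Agreement on $V_j$ means equality in $\Sym(V_j^*)$. Then $P=F^0\supset F^1\supset\cdots$ are graded subspaces. Let $P_{j,d}$ be the degree $d$ part of $F^j/F^{j+1}$.

For the combinatorial side, fix real weights $w_1,\dots,w_n$ that are linearly independent over $\mathbb Q$ and satisfy $|w_e-1|<1/(10n)$. Let $I$ be independent in $M$, let $S$ be independent in $N$, and suppose $I\cap S=\emptyset$. Call $(I,S)$ a \textit{balanced pair} if there are functions $u,v:E\to[0,\infty]$ with the following properties.
\begin{enumerate}
\item[(B1)] For every real $c>0$,
\[
\{e:u_e\ge c\}=\cl_M\{i\in I:u_i\ge c\},\qquad \{e:v_e\ge c\}=\cl_N\{k\in S:v_k\ge c\}.
\]
\item[(B2)] For every $e\in E$ we have $u_e+v_e\ge w_e$, with equality if $e\in I\cup S$.
\end{enumerate}
For any two matroids on $E$ define
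\[
T(M,N;s,t)=\sum_{(I,S)\text{ balanced}}s^{|I|}t^{|S|}.
\]
We will see that this polynomial does not depend on $w$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every sequence $\Delta$, every matroid $N$ and every general flag,
\[
\sum_{j,d}s^jt^d\dim P_{j,d}=T(M,N;s,t).
\]
\end{theorem}

When $N$ is free, $P_{j,d}\cong P(\Delta)_{j,n-d}$ and the theorem becomes \eqref{eq:berget}. When $N=M^*$, the space $P$ is the part of Berget's decomposition with $j=\ell$, which in \eqref{eq:berget} accounts only for $T(M;1,y)$. The theorem shows that this part alone carries the whole Tutte polynomial, without a shift of variables:
\[
T(M;x,y)=\sum_{j,d}x^{\ell-j}y^{n-\ell-d}\dim P_{j,d}.
\]

Much is known about the grading by degree alone. For $N$ free and $N=M^*$, the spaces $P$ are the external and central zonotopal spaces, whose Hilbert series can be found in the work of Wagner \cite{wagner}, Ardila and Postnikov \cite{ap}, and Holtz and Ron \cite{hr}. For general $N$ the closest result is due to Eur, Fink and Larson \cite[Theorem~A]{efl}. It identifies each homogeneous piece of $P$ with the sections of a line bundle on the wonderful variety that has no higher cohomology. The dimension of that piece is therefore an Euler characteristic determined by $M$ and $N$. In another direction, Rhoades, Tewari and Wilson \cite{rtw} and Crowley and Larson \cite{cl} obtain two-variable evaluations of $T(M;x,y)$ from larger spaces, made of differential forms. Restriction to a general hyperplane also appears in \cite{cl}. What we add is the second index for every $N$, the positive formula, and a basis of determinants adapted to both indices.

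Our proof of Theorem~\ref{thm:main} is elementary and uses none of these results, but it borrows several ideas. Selecting monomials by a generic translate of a Bergman fan is the idea behind the tropical initial degeneration of \cite{efl}. Conditions (B1) and (B2) are an inequality version of the intersection of two Bergman fans that defines the flip product of Clarke et al.\ \cite{flip}. The sets $I$ and $S$ are modeled on Postnikov's left and right degree vectors \cite{postnikov}. Berget and Fink \cite{bf} use determinantal relations to study a different notion of external activity for two matroids, and another polynomial of a pair that recovers the Tutte polynomial is studied in \cite{speyerref}.

One cannot replace $N$ by an arbitrary simplicial complex. For six general binary forms over $\mathbb Q$ the products $\alpha_1\alpha_2$, $\alpha_3\alpha_4$, $\alpha_5\alpha_6$ are independent. For the forms $x\pm y$, $x\pm2y$, $x\pm3y$, which have the same matroid, they are not.

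Section~\ref{sec:ex} states a refinement of the theorem and two properties of balanced pairs, and works out an example. Section~\ref{sec:cor} derives the Tutte polynomial formulas. Section~\ref{sec:sub} treats subspace arrangements, and Section~\ref{sec:sym} decides when $P$ contains a full symmetric power. The properties of balanced pairs are proved in Section~\ref{sec:pairs}, and the theorem in Section~\ref{sec:proof}.

\section{A Refinement and an Example}\label{sec:ex}
Rank functions are denoted $r_M$ and $r_N$, and $g(A)=\sum_{e\in A}g_e$ for a function $g$ on $E$. If $I$ is independent in $M$ and $e\in\cl_M(I)$, let $I(e)$ be the smallest subset of $I$ whose closure contains $e$. Define $S(e)$ in the same way, using $N$. Condition (B1) says that
\begin{equation}\label{eq:min}
u_e=\min_{i\in I(e)}u_i\quad\text{if }e\in\cl_M(I),\qquad u_e=0\quad\text{otherwise},
\end{equation}
and likewise for $v$. In particular $u_e=\infty$ exactly when $e$ is a loop of $M$.

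By Lemma~\ref{lem:compare} below, a balanced pair determines $u$ and $v$. It therefore determines a flat of $M$,
\[
X(I,S)=\{e:u_e\ge 1/2\}.
\]
On the algebraic side, each flat $Z$ of $M$ gives a graded subspace that does not involve the flag,
\[
P^Z=\{f\in P:\alpha_ef\in P\text{ for all }e\in Z\}.
\]

\begin{theorem}\label{thm:basis}
The products $\alpha_S$, one for each balanced pair $(I,S)$, form a basis of $P$. There is a second basis $\{f_{I,S}\}$, with $f_{I,S}$ homogeneous of degree $|S|$, such that for all $j$ and all flats $Z$,
\[
F^j=\operatorname{span}\{f_{I,S}:|I|\ge j\},\qquad
P^Z=\operatorname{span}\{f_{I,S}:X(I,S)\supset Z\}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows at once. Sorting the $f_{I,S}$ by $X(I,S)$, $|I|$ and $|S|$ gives a direct sum decomposition
\[
P=\bigoplus_{X,j,d}P_{X,j,d}
\]
that splits both filtrations.

The next two statements hold for arbitrary matroids $M$ and $N$ on $E$. The first is a two-matroid version of Crapo's partition of the Boolean lattice into intervals \cite{crapo}.

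\begin{proposition}\label{prop:partition}
For every $A\subset E$ there is exactly one balanced pair with $I\subset A\subset E-S$. Consequently $T(M,N;1-t,t)=1$.
\end{proposition}

Let $a(M,N;t)$ be the coefficient of $s^{r_M(E)}$ in $T(M,N;s,t)$, and let $b(M,N;s)$ be the coefficient of $t^{r_N(E)}$.

\begin{proposition}\label{prop:conv}
For each flat $X$ of $M$, the sum of $s^{|I|}t^{|S|}$ over the balanced pairs with $X(I,S)=X$ is
\[
s^{r_M(X)}\,t^{r_N(E-X)}\,a\bigl(M|X,\,N/(E-X);t\bigr)\,b\bigl(M/X,\,N|(E-X);s\bigr).
\]
These sums, and hence $T(M,N;s,t)$, are independent of $w$.
\end{proposition}

The proof also gives a recursion for $T(M,N;s,t)$ that uses no weights.

\begin{example}
Let $\Delta=(x,x,y)$ and let $N$ have the single circuit $\{2,3\}$. Then $P$ is spanned by $1,x,y,x^2,xy$. Take for $V_1$ the line $x=y$. From the definition, $F^2$ is spanned by $1$ and $x$, and $F^1$ is spanned by $1,x,y$ and $x(x-y)$. If $w_2$ is the smallest weight, the balanced pairs are as follows.
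\[
\begin{array}{c|c|c|c|c|c}
I&S&u&v&X(I,S)&f_{I,S}\\ \hline
13&\emptyset&(w_1,w_1,w_3)&(0,0,0)&123&1\\
23&1&(w_2,w_2,w_3)&(w_1-w_2,0,0)&123&x\\
1&3&(w_1,w_1,0)&(0,w_3,w_3)&12&y\\
3&12&(0,0,w_3-w_2)&(w_1,w_2,w_2)&\emptyset&x(x-y)\\
\emptyset&13&(0,0,0)&(w_1,w_3,w_3)&\emptyset&xy
\end{array}
\]
Both sides of Theorem~\ref{thm:main} equal $s^2+s^2t+st+st^2+t^2$.
\end{example}

\begin{remark}
The theorem also handles flags that are not general. For any flag, restriction to $V_j$ identifies $P/F^j$ with the quotient of $P(\Delta|_{V_j},N)$ by the $j$-th step of its own filtration, and that step involves no choice of flag. So $\dim(P/F^j)_d$ is the sum of the coefficients of $s^it^d$, $i<j$, in $T(M_j,N;s,t)$, where $M_j$ is the matroid of $\Delta|_{V_j}$.
\end{remark}

\section{Hilbert Series and Tutte Polynomials}\label{sec:cor}
Say that $M$ and $N$ are \textit{orthogonal} if no circuit of $M$ meets a circuit of $N$ in exactly one element. Equivalently, $N^*$ is a quotient of $M$, so that $M\to N^*$ is a matroid perspective.

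\begin{corollary}\label{cor:orth}
If $M$ and $N$ are orthogonal then
\[
\sum_{j,d}s^jt^d\dim P_{j,d}
=\sum_{A\sqcup B=E}s^{r_M(A)}(1-t)^{|A|-r_M(A)}\,t^{r_N(B)}(1-s)^{|B|-r_N(B)}.
\]
\end{corollary}

The right side is $s^\ell t^{n-\ell}$ times the value at $(1/s,1/t,t/s)$ of Las Vergnas' Tutte polynomial of the perspective \cite{lv}.

\begin{proof}
Let $(I,S)$ be balanced. By (B2), each $e\notin I\cup S$ lies in $\cl_M(I)$ or in $\cl_N(S)$. It cannot lie in both, since the circuits $I(e)\cup e$ and $S(e)\cup e$ would meet only in $e$. Write $E-(I\cup S)=R_M\sqcup R_N$ accordingly. The set $I\cup R_N$ is independent in $M$, because a circuit in it would contain some $e\in R_N$ and meet $S(e)\cup e$ only in $e$. Likewise $S\cup R_M$ is independent in $N$.

Thus if $I\subset A\subset E-S$ and $B=E-A$, then $r_M(A)=|I|+|A\cap R_N|$ and $r_N(B)=|S|+|B\cap R_M|$. These sets $A$ together contribute
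\[
s^{|I|}t^{|S|}\bigl(s+(1-s)\bigr)^{|R_N|}\bigl((1-t)+t\bigr)^{|R_M|}=s^{|I|}t^{|S|}
\]
to the right side. Now apply Proposition~\ref{prop:partition} and Theorem~\ref{thm:main}.
\end{proof}

The next three corollaries come from comparing this formula with the corank--nullity expansion of the Tutte polynomial.

\begin{corollary}[Berget {\cite[Theorem~1.1]{berget}}]
Formula \eqref{eq:berget} holds.
\end{corollary}
\begin{proof}
Let $N$ be free. For a balanced pair, $v$ vanishes off $S$, so $I$ spans $E-S$ and $\alpha_S\in P(\Delta)_{|I|,n-|S|}$. The sum of the spaces $P(\Delta)_{j,k}$ is direct, by Orlik and Terao \cite[Lemma~3.2]{ot}. Theorem~\ref{thm:basis} now gives $\dim P(\Delta)_{j,n-d}=\dim P_{j,d}$. By Corollary~\ref{cor:orth} the generating function of these numbers is $s^\ell t^{n-\ell}T(M;1+t/s,1/t)$, which is \eqref{eq:berget}.
\end{proof}

For $N$ free we have $\alpha_S\in F^j$ whenever $r_M(E-S)\ge j$, since the unused forms span $V_j^*$. Comparing dimensions, $F^j=\bigoplus_{i\ge j,\,k}P(\Delta)_{i,k}$. So in this case our second index is Berget's.

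\begin{corollary}\label{cor:central}
Let $N=M^*$, so that $P$ is spanned by the $\alpha_S$ with $r_M(E-S)=\ell$. Then $\dim P_{j,d}$ is the coefficient of $x^{\ell-j}y^{n-\ell-d}$ in $T(M;x,y)$. For each flat $X$,
\[
\sum_{j,d}x^{\ell-j}y^{n-\ell-d}\dim P_{X,j,d}=T(M/X;x,0)\,T(M|X;0,y).
\]
\end{corollary}
\begin{proof}
A matroid is orthogonal to its dual, and $|B|-r_{M^*}(B)=\ell-r_M(E-B)$. Hence $T(M,M^*;s,t)=s^\ell t^{n-\ell}T(M;1/s,1/t)$. For the second claim, apply this identity to the two pairs of minors in Proposition~\ref{prop:conv}, which are again dual pairs.
\end{proof}

The decomposition by flats thus realizes the convolution formula of \cite{elv,krs}. In characteristic zero the last step $F^\ell$ is the internal space of Holtz and Ron \cite{hr}.

Some auxiliary choice such as a flag is unavoidable here. For three pairwise independent forms over $\mathbb Q$ with sum zero, $T(M;x,y)=x^2+x+y$. The filtration must single out a line in $V^*$, and no line is stable under permuting the forms.

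Placing a matroid in the second position removes the hypothesis of realizability.

\begin{corollary}
Let $N$ be any matroid, of rank $r$, and let $\Delta$ be a basis of $V^*$. Then
\[
T(N;x,y)=\sum_{j,d}(x-1)^{r-d}y^{n-j-d}\dim P_{j,d}.
\]
\end{corollary}
\begin{proof}
Here $M$ is free, and the sum in Corollary~\ref{cor:orth} is $t^rs^{n-r}T(N;1+s/t,1/s)$.
\end{proof}

\section{Products of Subspaces}\label{sec:sub}
Let $K$ be infinite and let $W_1,\dots,W_n$ be subspaces with sum $V^*$. For $c\in\mathbb N^n$ put
\[
r(c)=\min_{A\subset E}\Bigl(\dim\sum_{i\in A}W_i+c(E-A)\Bigr).
\]
This is the rank of a collection consisting of $c_i$ general vectors from each $W_i$ \cite{lovasz}. The dimension of the product $W_1\cdots W_n\subset\Sym(V^*)$ is known to be determined by $r$; see Derksen \cite{derksen} and Conca and Tsakiris \cite{ct}. The following is the doubly indexed statement.

\begin{theorem}
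Let $P=\sum_{S\subset E}\prod_{i\in S}W_i$, and define $F^j$ and $P_{j,d}$ as before, using a sufficiently general flag. Then for $0<t<1$,
\[
\sum_{j,d}s^jt^d\dim P_{j,d}=t^n\sum_{c\in\mathbb N^n}s^{r(c)}(1-t)^{c(E)-r(c)}.
\]
\end{theorem}

The right side is a version, summed over $\mathbb N^n$ in place of $\mathbb Z^n$, of the corank--nullity series that Bernardi, K\'alm\'an and Postnikov \cite{bkp} attach to a polymatroid.

\begin{proof}
Let $\Delta$ consist of a group of $\ell+1$ general forms from each $W_i$. Let the independent sets of $N$ be the sets with at most one element in each group. Then $P=P(\Delta,N)$. List each group in order of decreasing weight.

Let $(I,S)$ be balanced. The function $v$ is constant on each group. Permutations within a group are automorphisms of $M$, so if $\cl_M(J)$ contains an element outside $J$, then it contains the whole group of that element. By (B1), the minimum of $u$ on a group is therefore attained at each of its elements outside $I$. If $e\in I\cup S$ and $e'\notin I$ lie in one group, we get
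\[
w_e=u_e+v_e\ge u_{e'}+v_{e'}\ge w_{e'}.
\]
Hence $I$ meets the $i$-th group in an initial segment, of some length $m_i\le\ell$, and $S$ either contains the next element or misses the group. In the latter case $v=0$ on the group, so the group lies in $\cl_M(I)$.

For $c\in\mathbb N^n$ let $A$ consist of the first $\min(c_i,\ell+1)$ elements of each group. Its rank is $r(c)$. We have $I\subset A$ and $A\cap S=\emptyset$ exactly when $c_i=m_i$ for the groups meeting $S$ and $c_i\ge m_i$ for the others, and then $r(c)=|I|$. Summing geometric series, these $c$ contribute $t^ns^{|I|}t^{-(n-|S|)}=s^{|I|}t^{|S|}$ to the right side. Proposition~\ref{prop:partition} and Theorem~\ref{thm:main} finish the proof.
\end{proof}

Theorem~\ref{thm:main} applies equally to $\sum_qW_1^{q_1}\cdots W_n^{q_n}$, where $q$ ranges over the independent vectors of any integral polymatroid. One takes larger groups, and declares a set independent in $N$ when the sizes of its intersections with the groups form such a vector.

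\section{Containing a Symmetric Power}\label{sec:sym}
For $N$ free the next statement is \cite[Theorem~5.1]{berget}. The general case can also be deduced from \cite{efl}, but it has a short proof from the second index.

\begin{corollary}
Let $d\ge1$. Then $\Sym^d(V^*)\subset P(\Delta,N)$ if and only if every cocircuit of $M$ has rank at least $d$ in $N$.
\end{corollary}
\begin{proof}
The condition says that $r_N(E-X)\ge d$ for every flat $X\ne E$. If it fails for $X$, then every product of degree $d$ in $P$ has a factor indexed by $X$, so these products have a nontrivial common zero.

If it holds, Propositions~\ref{prop:partition} and~\ref{prop:conv} give $(1-t)^\ell a(M,N;t)\equiv1 \pmod{t^d}$. By Theorem~\ref{thm:main}, $a(M,N;t)$ is the Hilbert series of $F^\ell$. So $F^\ell$ contains $\Sym^{d-1}(V^*)$, and $P$ contains $\Sym^d(V^*)$.
\end{proof}

\section{Balanced Pairs}\label{sec:pairs}
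In this section $M$ and $N$ are arbitrary matroids on $E$. Given a balanced pair and functions $u,v$ for it, put $h_e=u_e$ for $e\in I$ and $h_e=v_e$ for $e\in S$.

\begin{lemma}\label{lem:path}
For each $e\in I\cup S$ there are distinct elements $e=e_1,\dots,e_m$, alternating between $I$ and $S$, such that
\[
h_{e_p}=w_{e_p}-w_{e_{p+1}}+\dots\pm w_{e_m}\qquad(1\le p\le m).
\]
In particular $h_e>0$, and every finite value of $u$ or $v$ is within $1/10$ of $0$ or of $1$. If $I$ is a basis of $M$ and $S$ is a basis of $N$, then both are empty.
\end{lemma}
\begin{proof}
Let $e\in I$. If $v_e=0$ then $h_e=w_e$, and we stop. Otherwise \eqref{eq:min} gives $e'\in S(e)$ with $v_{e'}=v_e$, so $w_e=h_e+h_{e'}$, and we continue from $e'$. Elements of $S$ are treated symmetrically. If the process entered a cycle, the elements of $I$ and of $S$ on that cycle would have equal total weight, which linear independence forbids. This proves the formula, and the claims about the values follow from the choice of $w$.

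If $I$ and $S$ are both bases, then $u$ and $v$ are positive everywhere. The process could then never stop, so $I\cup S=\emptyset$.
\end{proof}

Call a value \textit{small} if it is at most $1/10$ and \textit{large} if it is at least $9/10$. By (B2), at least one of $u_e$ and $v_e$ is large for each $e$, and exactly one is large for $e\in I\cup S$.

\begin{lemma}\label{lem:compare}
Let $(I,S)$ and $(I',S')$ be balanced, with functions $u,v$ and $u',v'$. If $I\cap S'=\emptyset$ then $u\le u'$ and $v'\le v$. In particular a balanced pair determines its functions.
\end{lemma}
\begin{proof}
By (B1) it is enough to show that none of the finite numbers $u_i-u'_i$ $(i\in I)$ and $v'_k-v_k$ $(k\in S')$ is positive. Suppose that their maximum is $\delta>0$, and call an element of $I\cup S'$ extreme if it attains $\delta$.

Let $i\in I$ be extreme. Then $v'_i\ge w_i-u'_i=v_i+\delta$. Thus $i\in\cl_N(S')$, and $i$ is not a loop of $N$ because $v_i$ is finite. The upper level sets of $v$ are flats, so some $k\in S'(i)$ has $v_k\le v_i$. Also $v'_k\ge v'_i$ by \eqref{eq:min}. Hence $v'_k-v_k\ge\delta$, and all of these inequalities are equalities. We have found an extreme $k\in S'$ with
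\[
w_i=u'_i+v'_k.
\]
Symmetrically, for each extreme $k\in S'$ there is an extreme $i\in I$ with
\[
w_k=v_k+u_i=v'_k+u'_i.
\]
Repeating these two steps leads to a cycle on which the elements of $I$ and of $S'$ have equal total weight. This is impossible, since $I\cap S'=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
For $g:A\to[-\infty,\infty)$ let $M[g]:E\to[0,\infty]$ be the function with
\[
\{e:M[g]_e\ge c\}=\cl_M\{e\in A:g_e\ge c\}\qquad\text{for all }c>0.
\]
It is increasing in $g$, and $M[g]\ge g$ on $A$. Define $N[g]$ similarly for $g$ on $E-A$. The map
\[
u\ \longmapsto\ v=N[(w-u)|_{E-A}]\ \longmapsto\ M[(w-v)|_A]
\]
preserves order on the complete lattice $[0,\infty]^E$, so it has a fixed point $u$ by the Knaster--Tarski theorem. For this $u$ and the corresponding $v$ we have $u+v\ge w$ everywhere.

Use the greedy algorithm to choose $I\subset\{e\in A:w_e>v_e\}$ containing a basis of $\{e\in A:w_e-v_e\ge c\}$ for every $c>0$, with $I$ independent. Independence gives $u=w-v$ on $I$, and (B1) for $u$ follows. Choose $S\subset E-A$ in the same way. Then $(I,S)$ is balanced.

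Suppose that $(I',S')$ is another balanced pair for $A$. Applying Lemma~\ref{lem:compare} in both directions shows that it has the same functions $u,v$. Let $i\in I$. Since $0<u_i<\infty$, some $i'\in I'$ has $u_{i'}=u_i$. Lemma~\ref{lem:path} writes this number as an alternating sum along a sequence $e_1=i,e_2,\dots$ for $(I,S)$, and also along a sequence starting at $i'$ for $(I',S')$. By linear independence, $i'=e_p$ for some odd $p$. Then $h_{e_p}=u_{i'}=h_{e_1}$, which forces $p=1$. So $I\subset I'$, and by symmetry $I=I'$ and $S=S'$.

Finally, summing $(1-t)^{|A|}t^{n-|A|}$ over each interval gives $T(M,N;1-t,t)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
We use the same weights for all minors. Let $(I,S)$ be balanced with $X(I,S)=X$, and put
\[
I_1=I\cap X,\quad S_1=S\cap X,\quad I_2=I-X,\quad S_2=S-X.
\]
Then $h$ is large on $I_1\cup S_2$ and small on $I_2\cup S_1$. By (B1), $I_1$ is a basis of $M|X$. Since $v$ is large on $E-X$, the set $S_2$ is a basis of $N|(E-X)$. It follows from \eqref{eq:min} that $(I_2,S_2)$ is balanced for $(M/X,N|(E-X))$, with the restrictions of $u$ and $v$. Likewise $(I_1,S_1)$ is balanced for $(M|X,N/(E-X))$, once the large values of $v$ on $X$ are replaced by $\infty$.

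We note a consequence. If $I$ is a basis of $M$, then $I_2$ and $S_2$ are both bases, so both are empty by Lemma~\ref{lem:path}. In that case $u$ is large everywhere and $v$ is small on $S$. By symmetry, if $S$ is a basis of $N$ then $v$ is large everywhere and $u$ is small on $I$.

Conversely, let $X$ be a flat. Take balanced pairs $(I_1,S_1)$ and $(I_2,S_2)$ for the two pairs of minors, with functions $u^1,v^1$ and $u^2,v^2$, such that $I_1$ and $S_2$ are bases. These prescribe $u$ on $I=I_1\cup I_2$ and $v$ on $S=S_1\cup S_2$. By the preceding paragraph the prescribed values are large on $I_1\cup S_2$ and small on $I_2\cup S_1$. Extend them to $E$ by \eqref{eq:min}. For $e\notin X$ we get $v_e=v^2_e$ and $u_e=u^2_e$, which is small. For $e\in X$ we get $u_e=u^1_e$, which is large, and $v_e=v^1_e$ unless $v^1_e=\infty$. In that last case $v_e$ is large, so $u_e+v_e>w_e$. Thus $(I,S)$ is balanced and $X(I,S)=X$. This bijection proves the formula.

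Independence of $w$ is proved by induction on $n$, the case $n=0$ being trivial. A loop of $M$ can be deleted from both matroids without changing the balanced pairs, so assume that $M$ has no loops. The terms with $X\ne\emptyset,E$ are known by induction. Setting $s=1-t$ and using Proposition~\ref{prop:partition}, we therefore know
\[
(1-t)^{r_M(E)}a(M,N;t)+t^{r_N(E)}b(M,N;1-t).
\]
This determines $a(M,N;t)$ modulo $t^{r_N(E)}$. Its degree is less than $r_N(E)$ by the last claim of Lemma~\ref{lem:path}, so it is determined. Then so are $b(M,N;s)$ and $T(M,N;s,t)$.
\end{proof}

\section{Determinantal Proof of Theorems~\ref{thm:main} and~\ref{thm:basis}}\label{sec:proof}
Let $S$ be independent in $N$. Say that $g\in P$ is \textit{led by} $S$ if it can be written as a nonzero multiple of $\alpha_S$ plus a linear combination of products $\alpha_{S'}$, with $S'$ independent in $N$, $|S'|=|S|$ and $w(S')>w(S)$. The first lemma limits how deep such an element can lie in the two filtrations.

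\begin{lemma}\label{lem:val}
Let $(I,S)$ be balanced and let $g$ be led by $S$. Then $g\ne0$. If $g\in F^j$ then $j\le|I|$, and if $g\in P^Z$ then $Z\subset X(I,S)$.
\end{lemma}
\begin{proof}
If $S'$ is independent in $N$, then (B1) and (B2) give
\[
w(S')-u(S')\le v(S')\le\int_0^\infty r_N\{e:v_e\ge c\}\,dc=v(S)=w(S)-u(S).
\]
That is,
\begin{equation}\label{eq:opt}
u(S')\ge u(S)+w(S')-w(S).
\end{equation}

Let $V'$ be either $V$, or $V_j$ with $j>|I|$. Extend the restrictions of the $\alpha_i$, $i\in I$, to a basis of $(V')^*$. Give $\alpha_i$ the order $u_i$ and the new basis vectors the order $0$. For a polynomial $f$, let $\nu(f)$ be the least order of a monomial occurring in $f|_{V'}$, with $\nu(f)=\infty$ if there is none. Then $\nu$ is additive on products. By \eqref{eq:min} and the generality of the flag, $\nu(\alpha_e)=u_e$ for every $e$. So \eqref{eq:opt} gives $\nu(g)=u(S)<\infty$, and $g\ne0$.

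Suppose that $\xi\in V^*$ and that $\xi g$ agrees on $V'$ with an element of $P$, which we may take to be homogeneous of degree $|S|+1$. Any set $S'$ of that size has $w(S')-w(S)>1/2$. By \eqref{eq:opt} we get $\nu(\xi g)>u(S)+1/2$, so $\nu(\xi)>1/2$.

Taking $V'=V$ and $\xi=\alpha_e$ proves the claim about $P^Z$. If $|I|<j\le\ell$, take $V'=V_j$ and let $\xi$ restrict to a new basis vector. Then $\nu(\xi)=0$, so $g\notin F^j$.
\end{proof}

The second lemma shows that these limits are attained, and that all other products are redundant. One determinant does both jobs.

\begin{lemma}\label{lem:det}
Let $S$ be independent in $N$ with $\alpha_S\ne0$, and let $(I,S_0)$ be the balanced pair with $I\subset E-S\subset E-S_0$. Put $j=|I|$ and $X=X(I,S_0)$. There is an $f$ led by $S$ such that
\begin{enumerate}
\item[(a)] if $S\ne S_0$ then $f=0$;
\item[(b)] if $S=S_0$ then $f\in F^j\cap P^X$.
\end{enumerate}
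\end{lemma}

\begin{proof}[Construction of $f$]
Let $u,v$ be the functions of $(I,S_0)$. Since $S$ contains no loop of $M$, the numbers $z_k=w_k-u_k$, $k\in S$, are finite. For $k\in S_0$ we have $z_k=v_k>0$. For $k\in S-S_0$ we have $v_k=0$, and so $z_k\le0$.

List $S$ as $k_1,\dots,k_d$ with $z$ weakly decreasing. Put $Y_p=\cl_N\{k_1,\dots,k_p\}$ for $0\le p\le d$, except that $Y_d=E$ when $S\ne S_0$. Call $Y_p-Y_{p-1}$ the \textit{block} of $k_p$, and call $E-Y_d$ the \textit{outer block}. The $Y_p$ are flats, so elements taken from distinct blocks form an independent set of $N$. No element of $I$ is a loop of $N$, so each lies in a block. Moreover,
\begin{equation}\label{eq:block}
w_i-u_i=v_i\ge z_k\qquad\text{if $i\in I$ lies in the block of $k$.}
\end{equation}
This follows from (B1) if $k\in S_0$, and from $z_k\le0$ otherwise.

The $\alpha_i$, $i\in I$, restrict to a basis of $V_j^*$. So for each $k\in S$ there are unique scalars $c_{ki}$ with
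\begin{equation}\label{eq:expand}
\alpha_k=\sum_{i\in I}c_{ki}\alpha_i\quad\text{on }V_j.
\end{equation}
If $k\in\cl_M(I)$, and in particular if $k\in X$, then \eqref{eq:expand} holds on all of $V$. Otherwise $u_k=0$. In both cases $c_{ki}\ne0$ implies $u_i\ge u_k$. Define a matrix with rows and columns indexed by $S$,
\[
\Lambda_{kk'}=\delta_{kk'}\alpha_k-\sum_{i\in I\text{ in the block of }k'}c_{ki}\alpha_i,
\qquad\text{and put}\quad f=\det\Lambda.
\]

A term in the full expansion of $f$ is given by a subset $Q\subset S$, a permutation $\pi$ of $Q$, and for each $k\in Q$ an element $i_k\in I$ in the block of $\pi(k)$ with $c_{ki_k}\ne0$. The term is a multiple of $\alpha_{S'}$, where $S'=(S-Q)\cup\{i_k:k\in Q\}$. This set has one element in the block of each $k\in S$, so it is independent of size $d$. By \eqref{eq:block},
\[
w(S')-w(S)=\sum_{k\in Q}(w_{i_k}-w_{\pi(k)})\ge\sum_{k\in Q}(u_{i_k}-u_{\pi(k)})\ge\sum_{k\in Q}(u_k-u_{\pi(k)})=0.
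\]
The term with $Q=\emptyset$ is $\alpha_S$. For $Q\ne\emptyset$ we have $S'\ne S$, because $I\cap S=\emptyset$, and hence $w(S')>w(S)$. So $f$ is led by $S$.

We record one more property. If $i\in I\cap X$ lies in the block of $k'$, then $v_i$ is small, and \eqref{eq:block} shows that $k'\in X$. A row indexed by $k\in X$ involves only elements $i\in I\cap X$, so it is supported on columns indexed by $X$. Therefore
\[
f=\det\Lambda_1\cdot\det\Lambda_2,
\]
where $\Lambda_1$ and $\Lambda_2$ are the principal submatrices on $S\cap X$ and $S-X$.
\end{proof}

\begin{proof}[Verification of (a)]
Each $k\in S-S_0$ has $u_k\ge w_k$, so $S\cap X\ne\emptyset$. The outer block is empty, so by \eqref{eq:expand} every row of $\Lambda_1$ sums to zero. Hence $f=0$.
\end{proof}

\begin{proof}[Verification of (b)]
Let $U_k$ be the span of the forms indexed by the block of $k$, and let $U_0$ be the span of those indexed by the outer block. Then
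\[
U_0\prod_{k\in S}U_k\subset P,
\]
and column $k$ of $\Lambda$ has its entries in $U_k$. Let $i\in I$. If $i$ lies in the outer block, it follows that $\alpha_if\in P$.

Suppose that $i$ lies in the block of $k$. Add all other columns of $\Lambda$ to column $k$. By \eqref{eq:expand}, the entries of the new column agree on $V_j$ with elements of $U_0$. So $f$ agrees on $V_j$ with an element of $U_0\prod_{k'\in S-k}U_{k'}$. Since $\alpha_i\in U_k$, the product $\alpha_if$ agrees on $V_j$ with an element of $P$. The $\alpha_i$, $i\in I$, span $V_j^*$, and thus $f\in F^j$.

If moreover $i\in X$, then $k\in X$, and we may perform the column operation on $\Lambda_1$ alone. Its row sums lie in $U_0$ without any restriction, so $\alpha_if\in P$. Since $I\cap X$ spans $X$, we conclude that $f\in P^X$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:basis} and~\ref{thm:main}]
For a balanced pair $(I,S)$ we have $\alpha_S\ne0$, as $u$ is finite on $S$. Let $f_{I,S}$ be the determinant of Lemma~\ref{lem:det}(b). By Proposition~\ref{prop:partition} with $A=E-S$, different balanced pairs have different sets $S$.

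By Lemma~\ref{lem:det}, every product $\alpha_S$ with $S$ independent in $N$ is equal to $0$ or to some $f_{I,S}$, modulo such products of greater weight. Descending induction on the weight shows that the $f_{I,S}$ span $P$, and also that the $\alpha_S$ coming from balanced pairs span $P$.

A nontrivial homogeneous linear combination of either family is led by the lightest $S$ that occurs in it. It is nonzero by Lemma~\ref{lem:val}, so both families are bases.

The $f_{I,S}$ with $|I|\ge j$ lie in $F^j$. If they did not span it, then $F^j$ would contain a nontrivial homogeneous combination of the remaining basis elements. That combination would be led by the set $S$ of a balanced pair with $|I|<j$, contrary to Lemma~\ref{lem:val}. The same argument shows that $P^Z$ is spanned by the $f_{I,S}$ with $X(I,S)\supset Z$. In particular, $\dim P_{j,d}$ is the number of balanced pairs with $|I|=j$ and $|S|=d$.
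\end{proof}

\end{document}
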